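# Ramsey numbers of degenerate 3-graphs: a jump between degeneracy one and two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 1-degenerate 3-uniform hypergraph on $n$ vertices has two-colour Ramsey number at most $2^{O(\log^3 n)}$. The best previous bound was $n^{O(n)}$. In contrast, we construct 2-degenerate 3-graphs whose two-colour Ramsey number is exponential in a power of $n$. We also prove that the Ramsey number of the hedgehog is linear in its number of vertices, settling a question of Conlon, Fox and Rödl.

## 1. Introduction

For 3-graphs $H$ and $H'$, let $R(H,H')$ be the least $N$ such that every red/blue colouring of the triples of an $N$-set contains a red $H$ or a blue $H'$. Put $R(H)=R(H,H)$. A hypergraph is *$d$-degenerate* if every subhypergraph has a vertex of degree at most $d$. Define
$$f_d(n)=\max\{R(H): H\text{ is a $d$-degenerate 3-graph on at most $n$ vertices}\}.$$

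### Previous results

Lee [8] proved the Burr–Erdős conjecture that graphs of bounded degeneracy have linear Ramsey numbers. The analogue for hypergraphs is false. Kostochka and Rödl [7] found 1-degenerate 4-graphs with Ramsey number $2^{\Omega(n^{1/3})}$. Conlon, Fox and Rödl [2] found 1-degenerate 3-graphs with four-colour Ramsey number $2^{\Omega(\sqrt n)}$.

For 3-graphs in two colours, the extent of the failure was unknown.

* **Lower bounds.** Kostochka and Rödl [7] gave polynomial lower bounds on $f_d(n)$ with an exponent that grows with $d$. Dubroff, Girão, Hurley and Yap [3] showed that $f_8$ is superlinear. Allen, Boyadzhiyska and Pavez-Signé [1] proved $f_1(n)=\Omega(n^{3/2}/\log n)$. To our knowledge, no superpolynomial lower bound was known for any fixed $d$.

* **Upper bounds.** The authors of [1] proved an $O(n^{3/2})$ bound for generalised hedgehogs. For general 1-degenerate 3-graphs they obtained only $f_1(n)\le n^{O(n)}$, and asked for an improvement. Fox, Sankar, Simkin, Tidor and Zhou [5] proved a linear bound when the graph of pairs covered by edges has bounded degeneracy. For a 1-degenerate 3-graph, that graph can have degeneracy of order $\sqrt n$.

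* **Hedgehogs.** The *hedgehog* $H_t$ has a body of $t$ vertices and, for each pair of body vertices, a further vertex forming an edge with that pair. Conlon, Fox and Rödl [2] proved $R(H_t)\le4t^3$ and raised the question of whether $R(H_t)=O(t^2)$. Fox and Li [4] proved $R(H_t)=O(t^2\log t)$.

### New results

**Theorem 1.** Let $H,H'$ be 1-degenerate 3-graphs on at most $n$ vertices, where $n\ge3$, and let $L=\lfloor\log_2n\rfloor+1$. Then
$$R(H,H')\le(100n)^{15L^2+12L+1}.$$
In particular, $f_1(n)\le2^{O(\log^3n)}$.

**Theorem 2.** There is $c>0$ such that, for all large $n$,
$$f_2(n)\ge2^{c(n/\log n)^{1/5}}\qquad\text{and}\qquad f_3(n)\ge2^{c\sqrt n}.$$

Thus, for $d\ge1$, the function $f_d$ has a quasi-polynomial upper bound if and only if $d=1$. By the results quoted above, Theorem 1 also fails for four colours and for uniformity four. We do not determine whether $f_1$ is polynomial.

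**Theorem 3.** For every $t\ge2$, we have $R(H_t)\le40t^2$.

Since $H_t$ has $t+\binom t2$ vertices, Theorem 3 is sharp up to the constant.

Sections 2 and 3 prove Theorem 1. Sections 4 and 5 prove Theorems 2 and 3 and can be read independently.

### Notation

Number the vertices of a 1-degenerate 3-graph so that each is the largest vertex of at most one edge. If $k$ is the largest vertex of an edge, write this edge as
$$\{q(k),p(k),k\},\qquad q(k)<p(k)<k.$$
We call $p(k)$ the *parent* of $k$, and $k$ a *child* of $p(k)$. All other vertices are *roots*. This defines a rooted forest. Let $w(k)$ be the number of descendants of $k$, including $k$ itself.

Given a colouring of triples and a vertex set $W$, the *red codegree in $W$* of a pair $xy$ is the number of $z\in W$ for which $xyz$ is a red triple.

## 2. Finding an almost blue four-partite 3-graph

Throughout Sections 2 and 3, fix $H,H',n,L$ as in Theorem 1, and a colouring with no red $H$ and no blue $H'$. By adding isolated vertices, we may assume $V(H)=[n]$. Put
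$$M=100n,\qquad T=M^{15L+10}.$$

A *blue quadruple of order $s$* consists of four disjoint $s$-sets such that at most $s^3/(10n)$ of the triples meeting three of the sets are red.

**Proposition 4.** For every positive integer $s$, every set of $Ts$ vertices contains a blue quadruple of order $s$.

Section 3 nests such quadruples to find a blue $H'$. The general plan, in which a failed embedding in one colour yields dense structure in the other, follows Graham, Rödl and Ruciński [6].

The difficulty is that a greedy red embedding can lose a polynomial factor in codegree at each generation of the forest, and there may be linearly many generations. We use a heavy–light decomposition [9]. In the absence of blue quadruples, losses need not accumulate along heavy steps, and each path from a root has at most $\log_2n$ light steps.

### Two lemmas on codegrees

The first lemma uses a double count from [2].

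**Lemma 5.** For every vertex set $W$ and real $d\ge1$, at most $6nd|W|$ pairs in $W$ have red codegree at most $d$ in $W$.

*Proof.* Otherwise, the graph of these pairs has a nonempty subgraph of minimum degree at least $6nd$. Let $U$ be its vertex set, and let $Q(x)$ be the neighbourhood of $x$ in this subgraph.

Let $P(x)$ be the set of $y\in U\setminus\{x\}$ such that $xyz$ is red for at least $|Q(x)|/2$ vertices $z\in Q(x)$. There are at most $d|Q(x)|$ pairs $(y,z)\in U\times Q(x)$ with $xyz$ red. Hence $|P(x)|\le2d$.

We embed $H'$ in blue by choosing images $\varphi(1),\varphi(2),\ldots$ in $U$, maintaining
$$\varphi(k)\notin\{\varphi(j)\}\cup P(\varphi(j))\qquad\text{for all }j<k.$$
This forbids at most $(n-1)(2d+1)\le3nd-3d$ vertices at each step, so a root can always be embedded.

If $k$ is not a root, put $x=\varphi(q(k))$ and $y=\varphi(p(k))$. Since $y\notin P(x)$, more than $|Q(x)|/2-1\ge3nd-1$ vertices $z\in Q(x)$ make $xyz$ blue. One of them is not forbidden. We obtain a blue $H'$, a contradiction. ∎

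Let $C(W,d)$ be the largest 3-graph of red triples in $W$ in which every pair lies either in no edge or in more than $d$ edges. It exists because this property is preserved by unions. Note that
$$C(W,d)\subseteq C(W',d)\qquad\text{if }W\subseteq W'.\tag{1}$$
Let $\Lambda(W,d)$ be the graph of pairs in $W$ that lie in no edge of $C(W,d)$.

**Lemma 6.** For $d\ge1$, the graph $\Lambda=\Lambda(W,d)$ has at most $72nd|W|$ edges.

*Proof.* Start with all red triples in $W$. While some pair lies in at least one but at most $d$ remaining triples, delete these triples. No edge of $C(W,d)$ is ever deleted, so the process ends at $C(W,d)$.

Each step uses a different pair of $\Lambda$, so at most $d\,e(\Lambda)$ triples are deleted. Every red triple in $W$ containing a pair of $\Lambda$ is deleted. Thus the red codegrees in $W$ of these pairs sum to at most $3d\,e(\Lambda)$, and at least half of them are at most $6d$. Lemma 5 gives $e(\Lambda)/2\le36nd|W|$. ∎

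### Proof of Proposition 4

Suppose that $V$ has $N=Ts$ vertices and contains no blue quadruple of order $s$. We will find a red $H$. Put
$$K=576n^3,\qquad d_j=NM^{-2-5j}\quad(0\le j\le L),\qquad\sigma=\frac{d_L}{2M}.$$
Since $d_L=sM^{10L+8}$ and $4nK\le M^4$, we have
$$d_L\ge2s,\qquad\sigma\ge n,\qquad n+nKd_{j+1}\le\frac{d_j}{2M}\quad(0\le j<L).\tag{2}$$

For $W\subseteq V$, call a pair in $W$ *$W$-rich* if its red codegree in $W$ exceeds $d_0$. A *hole of $W$* is a pair $(X,Y)$ of disjoint $s$-subsets of $W$ with at most $2s^2/M$ $W$-rich pairs between them.

**Step 1: for every $W\subseteq V$, some set of fewer than $N/(4n)$ vertices meets all holes of $W$.**

Take a maximal family $(X_1,Y_1),\ldots,(X_r,Y_r)$ of vertex-disjoint holes of $W$. Its union meets every hole, so it suffices to show $2sr<N/(4n)$. Suppose not. Then $r\ge2$ and $s(r-1)\ge N/(16n)$, which gives $d_0\le s(r-1)/M$.

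For $i\ne j$, let $e_{ij}$ count the red triples with one vertex in each of $X_i$, $Y_i$ and $X_j\cup Y_j$. Counting separately over the rich and non-rich pairs between $X_i$ and $Y_i$, we get
$$\sum_{j\ne i}e_{ij}\le\frac{2s^2}{M}\cdot2s(r-1)+s^2d_0\le\frac{5s^3(r-1)}M.$$
Hence some $i\ne j$ satisfy $e_{ij}+e_{ji}\le10s^3/M=s^3/(10n)$. Then $X_i,Y_i,X_j,Y_j$ form a blue quadruple, a contradiction.

**Step 2: nested target sets.**

Set $V_n=V$. Obtain $V_{k-1}$ from $V_k$ by deleting

* the set given by Step 1 for $W=V_k$, and
* every vertex of degree greater than $Kd_j$ in $\Lambda(V_k,d_j)$ for some $1\le j\le L$.

By Lemma 6 and $L\le n$, the second rule deletes at most $144nLN/K\le N/(4n)$ vertices. Thus $V_1\subseteq\cdots\subseteq V_n$ and $|V_1|\ge N/2$. For all $b<k$:

**(a)** every vertex of $V_b$ has degree at most $Kd_j$ in $\Lambda(V_k,d_j)$, for $1\le j\le L$;

**(b)** $V_b$ contains no hole of $V_k$.

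**Step 3: levels.**

For each vertex of $H$ with children, choose one child with the largest value of $w$ and call it *heavy*. The other children are *light*.

Give each root level $\ell=0$. A child $k$ of $b$ receives a type and a level as follows.

* **Type 1:** $\ell(b)=0$, or $k$ is light. Set $\ell(k)=\ell(b)+1$.
* **Type 2:** $\ell(b)\ge1$, $k$ is heavy, and $q(k)\in\{p(b),q(b)\}$. Set $\ell(k)=\ell(b)$.
* **Type 3:** $\ell(b)\ge1$, $k$ is heavy, and $q(k)\notin\{p(b),q(b)\}$. Set $\ell(k)=0$.

A light child $k$ of $b$ has $w(k)<w(b)/2$. A path from a root therefore contains at most $\lfloor\log_2n\rfloor$ light vertices. A positive level increases only at a light vertex, so all levels are at most $L$.

**Step 4: a random embedding.**

We choose distinct images $\varphi(b)\in V_b$ for $b=1,\ldots,n$ in turn. Call a non-root $k$ *ready* if the pair $\varphi(q(k))\varphi(p(k))$

* is $V_k$-rich, when $\ell(k)=0$;
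* lies in an edge of $C(V_k,d_{\ell(k)})$, when $\ell(k)\ge1$.

We maintain that all children of embedded vertices are ready.

To embed $b$, first define a candidate set $A_b$. If $b$ is a root, let $A_b=V_b$. Otherwise, put $x=\varphi(q(b))$ and $y=\varphi(p(b))$, and let
$$A_b=\begin{cases}\{z\in V_b:xyz\text{ is red}\}&\text{if }\ell(b)=0,\\ \{z:xyz\in C(V_b,d_{\ell(b)})\}&\text{if }\ell(b)\ge1.\end{cases}$$
Since $b$ is a root or is ready, $|A_b|>d_{\ell(b)}$.

If $b$ has a child $k$ of type 3, which is necessarily unique, keep only those $z\in A_b$ that form a $V_k$-rich pair with $\varphi(q(k))$. If fewer than $|A_b|/M$ vertices remain, the process *aborts*.

Next discard all previously used vertices. For each child $k$ of $b$ of type 1, also discard the neighbours of $\varphi(q(k))$ in $\Lambda(V_k,d_{\ell(b)+1})$.

If $\ell(b)<L$, then by (a) we discard at most $n+nKd_{\ell(b)+1}$ vertices. If $\ell(b)=L$, there is no child of type 1, and we discard at most $n$. In both cases, (2) shows that at least $d_{\ell(b)}/(2M)\ge\sigma$ candidates remain. Choose $\varphi(b)$ uniformly among them.

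Children of types 1 and 3 are now ready by construction. If $k$ is a child of type 2, then $\varphi(q(k))\varphi(b)$ lies in the edge $xy\varphi(b)$ of $C(V_b,d_{\ell(b)})$. By (1), $k$ is ready too. So the process produces a red $H$ unless it aborts.

**Step 5: the probability of aborting.**

Suppose $b$ has a child $k$ of type 3. The vertices $q(b),p(b),q(k)$ are distinct and precede $b$. Their images $x,y,v\in V_b$ determine whether the process aborts at $b$.

Fix a possible pair $x,y$. It determines $A=A_b$, and $|A|>d_L\ge2s$. We claim that fewer than $s$ vertices $v\in V_b$ cause an abort.

Otherwise, let $X$ consist of $s$ such vertices. Then $|A\setminus X|\ge|A|/2\ge s$, and the number of $V_k$-rich pairs between $X$ and $A\setminus X$ is less than
$$s|A|/M\le2s|A\setminus X|/M.$$
By averaging, some $s$-set $Y\subseteq A\setminus X$ has at most $2s^2/M$ such pairs to $X$. Then $(X,Y)$ is a hole of $V_k$ inside $V_b$, contradicting (b).

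Thus at most $sN^2$ triples $(x,y,v)$ cause an abort at $b$. Given the past, each random choice takes any specified value with probability at most $1/\sigma$. Each such triple therefore occurs with probability at most $\sigma^{-3}$. The total probability of aborting is at most
$$\frac{nsN^2}{\sigma^3}=\frac{8nM^{15L+9}}{T}=\frac{8n}{M}<1.$$
Hence there is a red $H$, a contradiction. ∎

## 3. Proof of Theorem 1

Define the *width* of a numbered 1-degenerate 3-graph to be $\max_k(w(k)-1)$, taken to be zero if there are no vertices. A 3-graph of width zero has no edges. Induced subhypergraphs inherit the vertex order.

**Lemma 7.** The vertices of a numbered 1-degenerate 3-graph $F$ can be partitioned into four classes so that

1. every edge lies inside one class or meets three classes;
2. each class induces a 3-graph whose width is at most half that of $F$.

*Proof.* Assign the vertices in order. If $p(k)$ and $q(k)$ lie in the same class, put $k$ in that class and call $k$ *tied*.

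Every other vertex $k$ has at least two *allowed* classes: all four if $k$ is a root, and otherwise the two containing neither $p(k)$ nor $q(k)$. For each child $c$ of $k$, the vertex $q(c)<k$ has already been assigned. Put $k$ in an allowed class $i$ that minimises
$$\sum_{\substack{c:\ p(c)=k,\\ q(c)\text{ in class }i}}w(c).\tag{3}$$
These sums total $w(k)-1$ over the four classes, so the minimum is at most $(w(k)-1)/2$.

Property 1 holds by construction. In the induced subhypergraphs, the roots are exactly the untied vertices, and tied vertices keep their parents. The proper descendants of such a root $k$ all lie in the subtrees counted by (3). There are therefore at most $(w(k)-1)/2$ of them. Since width is attained at a root, property 2 follows. ∎

Put $N_j=n(10n^2T)^j$.

**Lemma 8.** Let $F$ be a numbered 1-degenerate 3-graph with at most $n$ vertices and width less than $2^j$. Let $U$ be a set of $N_j$ vertices of our colouring. Then there is a random injection $\varphi:V(F)\to U$ such that

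* each $\varphi(k)$ is uniformly distributed on $U$;
* each edge of $F$ has a red image with probability at most $\frac1{10n}+\frac j{10n^2}$.

*Proof.* We use induction on $j$. For $j=0$ there are no edges, and a uniformly random injection works.

Let $j\ge1$ and $s=N_{j-1}$. Using Proposition 4, remove disjoint blue quadruples of order $s$ from $U$ until fewer than $Ts$ vertices remain. The remaining set $U_0$ satisfies
$$n\le(T-4)s\le|U_0|<Ts=\frac{|U|}{10n^2}.$$
Let $F_1,\ldots,F_4$ be the induced subhypergraphs given by Lemma 7. Each has width less than $2^{j-1}$.

With probability $|U_0|/|U|$, let $\varphi$ be a uniformly random injection into $U_0$. Otherwise, choose one of the removed quadruples uniformly, and order its sets uniformly as $Z_1,\ldots,Z_4$. Map each $F_i$ into $Z_i$ by the induction hypothesis, independently for the four values of $i$.

In the first case each $\varphi(k)$ is uniform on $U_0$, and in the second it is uniform on $U\setminus U_0$. So it is uniform on $U$.

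Now condition on the second case and on $Z_1,\ldots,Z_4$. An edge inside one $F_i$ is red with probability at most $\frac1{10n}+\frac{j-1}{10n^2}$. The vertices of any other edge have independent uniform images in three different sets $Z_i$, so that edge is red with probability at most $\frac1{10n}$. The first case has probability less than $\frac1{10n^2}$, which completes the induction. ∎

Suppose that our colouring has at least $N_L$ vertices. The 3-graph $H'$ has at most $n$ edges and width less than $n<2^L$. By Lemma 8, it has a random injection in which the expected number of red edges is at most
$$n\left(\frac1{10n}+\frac L{10n^2}\right)\le\frac15.$$
Some outcome is a blue $H'$, a contradiction. Therefore
$$R(H,H')\le N_L=n(10n^2T)^L\le M^{15L^2+12L+1}.\qquad∎$$

## 4. Proof of Theorem 2

### Degeneracy two

We colour each triple of integers by the colour of its closest pair. A pair can then be extended in the opposite colour only by nearby vertices. Our 3-graph will demand a common extension of two such pairs that are far apart.

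Let $k$ be large, and put
$$N=2^k,\qquad s=20k,\qquad t=4ks=80k^2,\qquad a=40k^3.$$

**The 3-graph.** Let $P=\binom t2$, so that $P/a\le80k$. There is a graph $J$ on the $P$ pairs of $[t]$ that has $O(k^5\log k)$ edges and has an edge between any two disjoint sets of $a$ of its vertices.

To see this, choose $m$ ordered pairs of vertices of $J$ independently and uniformly, and discard loops. The probability of failure is at most
$$\binom Pa^2e^{-m(a/P)^2}\le(80ek)^{2a}e^{-m/(80k)^2}.$$
This is less than one for some $m=O(k^5\log k)$.

Define $H$ by starting with the body $[t]$. For each edge $\{e,f\}$ of $J$, add a new vertex $z$ and the two triples $e\cup\{z\}$ and $f\cup\{z\}$. Every edge of $H$ contains a vertex of degree two, so $H$ is 2-degenerate. It has $O(k^5\log k)$ vertices.

**The colouring.** Choose a red/blue colouring $g$ of the pairs of $[N]$ in which every $s$-set contains at least $\frac14\binom s2\ge40k^2$ pairs of each colour. By Hoeffding's inequality, a random colouring fails with probability at most $2N^se^{-s(s-1)/16}<1$.

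Give a triple $x<y<z$ the colour $g(xy)$ if $y-x\le z-y$, and the colour $g(yz)$ otherwise. Consequently, for any $x<y$ and any third vertex $z$,
$$\{x,y,z\}\text{ does not have colour }g(xy)\quad\Longrightarrow\quad 2x-y\le z\le2y-x.\tag{4}$$

**There is no monochromatic copy.** Suppose there is a copy of $H$ in colour $\gamma$. List the images of its body in increasing order, and split them into $4k$ consecutive blocks of size $s$. Let $\theta\in\mathbb Z+\frac12$ separate the first $2k$ blocks from the last $2k$.

Call a block with minimum $\alpha$ and maximum $\beta$ *far* if $\theta\notin[2\alpha-\beta,\,2\beta-\alpha]$. If a block to the right of $\theta$ is not far, then $\beta-\theta\ge2(\alpha-\theta)$. That is, the distance to $\theta$ at least doubles across the block. All these distances lie in $[\frac12,2^k)$, so at most $k$ blocks on the right are not far. The same argument applies on the left.

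Thus each side has at least $k$ far blocks. On each side, these blocks contain at least $k\cdot40k^2=a$ pairs whose $g$-colour is not $\gamma$. Some edge of $J$ joins one such pair on the left to one on the right. The corresponding vertex $z$ extends both pairs in colour $\gamma$. By (4), it lies both to the left and to the right of $\theta$, a contradiction.

Hence $R(H)>2^k$. Taking $k$ to be a small constant times $(n/\log n)^{1/5}$ proves the bound on $f_2$.

### Degeneracy three

Let $t$ be large and even. Start with vertices $0,1,\ldots,t$. For each $1\le i<j\le t$, add a vertex $z_{ij}$ and the edges
$$\{z_{ij},0,i\},\qquad\{z_{ij},0,j\},\qquad\{z_{ij},i,j\}.$$
The resulting 3-graph $H$ is 3-degenerate and has $1+t+\binom t2$ vertices.

We use the classical parity, or two-graph, colouring. Let $N=2^{t/2-1}$, and give the pairs of $[N]$ independent uniform labels $g(xy)\in\mathbb F_2$. Colour $xyz$ by $g(xy)+g(xz)+g(yz)$.

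The colours of the four triples in any 4-set sum to zero. So if three of them agree, the fourth agrees too. A monochromatic $H$ therefore yields a vertex $v$ and a $t$-set $S\not\ni v$ such that all triples $vxy$ with $x,y\in S$ have the same colour.

For fixed $v$ and $S$, these $\binom t2$ colours are independent and uniform. The expected number of such pairs $(v,S)$ is at most
$$\frac{N^{t+1}}{t!}\,2^{1-\binom t2}=\frac1{t!}<1.$$
Hence $R(H)>2^{t/2-1}$, which proves the bound on $f_3$. ∎

## 5. Proof of Theorem 3

As in Fox and Li [4], we select body vertices one at a time, associate possible spikes with each, and finish with Hall's theorem. Two changes remove the logarithm. Each body vertex reserves only its $O(t)$ most unbalanced partners, whatever their codegrees. Also, the body vertices are chosen at random.

Colour the triples of a set $V$ of size $40t^2$. The *minority colour* of a pair $xy$ is the colour in which it has smaller codegree in $V$, with ties broken arbitrarily. Let $\mu(xy)$ be this smaller codegree.

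**The selection process.** Set $W_1=V$. For $i=1,\ldots,2t-1$, do the following.

1. Choose $v_i\in W_i$ uniformly at random.
2. Let $S_i^*$ consist of $8t$ vertices $z\in W_i\setminus\{v_i\}$ with the smallest values of $\mu(v_iz)$. Let $m_i$ be the largest of these $8t$ values.
3. Choose $S_i\subseteq S_i^*$ of size $4t$ so that all pairs $v_iz$ with $z\in S_i$ have the same minority colour. Let $\gamma_i$ be the other colour.
4. Let $P_i$ be the set of $y\in W_i\setminus(\{v_i\}\cup S_i^*)$ such that $v_iyz$ has colour $\gamma_i$ for fewer than $2t$ vertices $z\in S_i$.
5. Obtain $W_{i+1}$ from $W_i$ by deleting $v_i$ and $S_i^*$. If $m_i<2t$, delete $P_i$ as well.

Counting pairs $(y,z)\in P_i\times S_i$ for which $v_iyz$ does not have colour $\gamma_i$ gives $2t|P_i|\le4tm_i$. Thus
$$|P_i|\le2m_i.\tag{5}$$
Each round deletes at most $12t$ vertices. So $|W_i|\ge16t^2$ throughout, and the process is well defined.

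**Exceptional pairs.** Call a pair $i<j$ *exceptional* if $v_j\in P_i$. This requires $m_i\ge2t$. Put
$$Z=\sum_{i<j\text{ exceptional}}\frac2{m_i}.$$
Conditional on the rounds before $j$, the pair $i<j$ is exceptional with probability at most $2m_i/(16t^2)$, by (5). Hence
$$\mathbb EZ\le\binom{2t-1}{2}\frac4{16t^2}<\frac12.$$
Fix an outcome with $Z<1/2$. Choose a set $I$ of $t$ indices on which $\gamma_i$ takes a common value $\gamma$. The body will be $B=\{v_i:i\in I\}$.

**Choosing the spikes.** For $i<j$ in $I$, we define a list $A_{ij}\subseteq V\setminus B$ of vertices $z$ for which $v_iv_jz$ has colour $\gamma$.

* If the pair is not exceptional, take all such $z$ in $S_i$. The set $S_i$ is disjoint from $B$, and $|A_{ij}|\ge2t$.
* If the pair is exceptional, take all such $z$ in $V\setminus B$. Since $v_j\in W_i\setminus S_i^*$, we have $\mu(v_iv_j)\ge m_i$. Hence $|A_{ij}|\ge m_i-t\ge m_i/2$.

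The sets $S_i$ are pairwise disjoint, so each vertex lies in at most $t-1$ lists of the first kind. For every vertex $z$, therefore,
$$\sum_{ij:\ z\in A_{ij}}\frac1{|A_{ij}|}\le\frac{t-1}{2t}+Z<1.$$
It follows that every family $\mathcal F$ of pairs in $I$ satisfies
$$|\mathcal F|=\sum_z\ \sum_{ij\in\mathcal F:\ z\in A_{ij}}\frac1{|A_{ij}|}\le\Bigl|\bigcup_{ij\in\mathcal F}A_{ij}\Bigr|.$$
By Hall's theorem, the lists have distinct representatives. Together with $B$, they form a copy of $H_t$ in colour $\gamma$. ∎

## 6. Open problems

Combining [1] with Theorem 1 gives
$$\Omega(n^{3/2}/\log n)\le f_1(n)\le2^{O(\log^3n)}.$$
It remains open whether $f_1$ is polynomial. The logarithmic gap for generalised hedgehogs in [1] also remains open.

For 3-graphs, Theorems 1 and 2 together with the four-colour bound of [2] decide whether a quasi-polynomial upper bound holds for every degeneracy and number of colours, with one exception. That exception is degeneracy one in three colours, where such a bound is known for the hedgehog [2].

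## References

[1] P. Allen, S. Boyadzhiyska and M. Pavez-Signé, Ramsey numbers for 1-degenerate 3-graphs, *Electron. J. Combin.* 33(2) (2026); arXiv:2507.23623.

[2] D. Conlon, J. Fox and V. Rödl, Hedgehogs are not colour blind, *J. Combin.* 8 (2017); arXiv:1511.00563.

[3] Q. Dubroff, A. Girão, E. Hurley and C. Yap, Tower gaps in multicolour Ramsey numbers, arXiv:2202.14032.

[4] J. Fox and R. Li, On Ramsey numbers of hedgehogs, *Combin. Probab. Comput.* 29 (2020); arXiv:1902.10221.

[5] J. Fox, M. Sankar, M. Simkin, J. Tidor and Y. Zhou, Ramsey and Turán numbers of sparse hypergraphs, arXiv:2401.00359.

[6] R. L. Graham, V. Rödl and A. Ruciński, On graphs with linear Ramsey numbers, *J. Graph Theory* 35 (2000).

[7] A. V. Kostochka and V. Rödl, On Ramsey numbers of uniform hypergraphs with given maximum degree, *J. Combin. Theory Ser. A* 113 (2006).

[8] C. Lee, Ramsey numbers of degenerate graphs, *Ann. of Math.* 185 (2017).

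[9] D. D. Sleator and R. E. Tarjan, A data structure for dynamic trees, *J. Comput. System Sci.* 26 (1983).
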